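\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Mean-concave exhaustions without regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bi and Zhu proved that a complete manifold with sublinear lower volume growth is exhausted by smooth bounded regions with mean-concave boundary. We give a short proof, which is the same in all dimensions. The required hypersurface is a level set of an explicit function, obtained by mollifying the area and volume measures of a soap bubble. The sign of its mean curvature is read off from the first variation along a single vector field. Neither the regularity theory of minimizing hypersurfaces nor Gromov's mean-convex smoothing theorem is used.
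\end{abstract}

\maketitle

\section{Introduction}

Soap bubbles are a standard source of hypersurfaces whose mean curvature has a given sign. It is easy to find them as sets of finite perimeter. Their smoothness is a much deeper matter, and it can fail in ambient dimension eight and above. To obtain a smooth hypersurface, one usually applies the regularity theory first and then uses a separate construction to remove the singularities that remain.

When only an inequality for the mean curvature is wanted, one may hope to skip both steps.

\begin{question}
Is there a formula which turns a soap bubble, known only as a minimizing set of finite perimeter, into a smooth hypersurface whose mean curvature has the same sign?
\end{question}

We give such a formula, and use it to reprove the first main theorem of Bi and Zhu \cite{BZ}. All manifolds below are connected, without boundary, and of dimension $n\geq 2$.

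\subsection{Mean-concave exhaustion}
Following \cite{BZ}, a complete manifold $(M,g)$ is said to have {\it sublinear lower volume growth} when
\begin{equation}\label{Eq: growth}
\liminf_{s\to+\infty}\frac{\vol_g(B_s(p))}{s}=0
\end{equation}
for one, and hence every, point $p$. Our sign convention for a hypersurface $\Sigma$ with unit normal $\nu$ is $H=\ddiv_\Sigma\nu$, and {\it mean-concave} means $H\leq 0$.

\begin{theorem}[Bi--Zhu]\label{Thm: exhaustion}
Every complete non-compact Riemannian manifold with sublinear lower volume growth is the union of smooth bounded open sets $U_1\Subset U_2\Subset\cdots$ such that each $\partial U_l$ has $H<0$ for the unit normal pointing toward infinity.
\end{theorem}

Here is the construction. We minimize $\Per(E)+\int_Eh$ for a suitable positive function $h$. If $\mu$ is the perimeter measure of the minimizer $E$ and $k$ is the usual bump kernel of small radius, we set
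$$w(x)=\int k(x,y)\dd\mu(y)+2\int_Ek(x,y)h(y)\dd y.$$
Then $\{w>\tau\}$ has strictly mean-concave boundary for every small regular value $\tau>0$.

\begin{remark}
For $n\leq 7$, mean-concave exhaustions were found by Lott \cite{Lott} in the case of finite volume, and by Zhu \cite{Zhu} under \eqref{Eq: growth}; see Das \cite{Das} for further results in these dimensions. Bi and Zhu reach all dimensions by proving a smoothing theorem formulated by Gromov \cite{Gro}. Their proof of it uses sets of positive reach, a Sard theorem for distance functions, viscosity barriers, a second soap bubble and Allard's theorem. Another proof, following Gromov's argument with the distance function, is given in \cite[Appendix A]{BZP}. Either version applies only once the bubble is known to be regular wherever an exterior ball touches it.

The computation in Section \ref{Sec: smoothing} replaces both this regularity statement and the smoothing theorem. It concerns minimizers, which is all that Theorem \ref{Thm: exhaustion} requires. We do not reprove Gromov's theorem for general quasi-regular boundaries.
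\end{remark}

\begin{remark}
Several ingredients are borrowed. The plan of trapping a bubble of small area between an obstacle and a distant hypersurface is that of \cite{Zhu,BZ}, based on Gromov's $\mu$-bubbles. We use De Giorgi's density argument in place of the width and height constants of those papers. Functions whose Hessian has positive trace on every hyperplane are familiar from \cite{HL,Gro}. Mollifications of minimizing sets and of varifolds occur, for other purposes, in De Giorgi's regularity proof (see \cite{Giu}) and in \cite{Bra,BLM}. Testing the first variation with an exponential cutoff is a device from the maximum principle for varifolds \cite{Whi}. To the best of our knowledge, the Hessian estimate for $w$ in Lemma \ref{Lem: Hessian} is new.
\end{remark}

\subsection{Escaping geodesic lines}
The second main theorem of \cite{BZ} is independent of the first.

\begin{theorem}[Bi--Zhu]\label{Thm: line}
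If a complete Riemannian manifold $M$ has infinitely many ends, then the complement of each compact set contains a geodesic line of $M$.
\end{theorem}

Its original proof is already elementary. For completeness we include that argument, slightly shortened by using rays from one point.

\medskip

Section \ref{Sec: exhaustion} constructs the bubble and reduces Theorem \ref{Thm: exhaustion} to a smoothing statement, which is proved in Section \ref{Sec: smoothing}. Section \ref{Sec: line} treats Theorem \ref{Thm: line}.

\section{Mean-concave exhaustion}\label{Sec: exhaustion}

Let $(M^n,g)$ be complete and non-compact, and assume \eqref{Eq: growth}. We abbreviate $B_s=B_s(p)$ and write $|A|$ for the volume of a set $A$. Integrals with no measure indicated are taken with respect to volume. Theorem \ref{Thm: exhaustion} will follow by iterating the next statement.

\begin{proposition}\label{Prop: region}
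Each ball $B_R$ is contained in a smooth bounded open set $U$ whose boundary has $H<0$ for the unit normal pointing toward infinity.
\end{proposition}

\subsection{Basics on sets of finite perimeter}
The perimeter $\Per(A)$ is the supremum of $\int_A\ddiv Y$ over smooth compactly supported vector fields with $|Y|\leq 1$. Let $A$ have finite perimeter. We write $\mu_A$ for its perimeter measure, $\nu$ for its measure-theoretic unit normal, and $T=I-\nu\otimes\nu$ for the tangential projection. Only the following textbook facts are needed; see \cite{Giu,Mag}, and \cite{Rit} for the Riemannian setting.

\begin{itemize}
\item[(P1)] Perimeter is lower semicontinuous under $L^1_{loc}$ convergence. Subsets of a fixed compact set with uniformly bounded perimeters form a precompact family in $L^1$. Moreover,
$$\Per(A\cap A')+\Per(A\cup A')\leq\Per(A)+\Per(A').$$

\item[(P2)] For a smooth bounded connected open set $D$,
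$$\min\{|D\cap A|,|D\setminus A|\}^{1-1/n}\leq C(D)\,\mu_A(D).$$

\item[(P3)] If $m(s)=|A\cap B_s(x)|$, then for almost every $s$,
\begin{align*}
\Per(A\cap B_s(x))&\leq\mu_A(B_s(x))+m'(s),\\
\Per(A\setminus B_s(x))&\leq\mu_A(M\setminus B_s(x))+m'(s).
\end{align*}

\item[(P4)] Let $X$ be a smooth compactly supported vector field and $h$ a smooth function. When $A$ is moved by the flow of $X$, the initial derivatives of $\Per(A)$ and $\int_Ah$ are
$$\int\ddiv_TX\dd\mu_A\quad\mbox{and}\quad\int_A\ddiv(hX),$$
where $\ddiv_TX=\tr(T\nabla X)$.
\end{itemize}

\subsection{A soap bubble clear of the obstacle}
Fix $R>0$ and a smooth bounded connected open set $D\supset B_{R+2}$. Since $|B_R|>0$, (P2) provides a constant $C_0$ such that
\begin{equation}\label{Eq: isoperimetric}
|A\cap D|^{1-1/n}\leq C_0\Per(A)\quad\mbox{whenever }A\cap B_R=\emptyset.
\end{equation}
Choose $\ve>0$ with
\begin{equation}\label{Eq: epsilon}
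(2C_0\ve)^{1/(n-1)}<\frac{1}{4nC_0}.
\end{equation}

Let $\rho$ be a smooth function with $|\rho-\dist(p,\cdot)|\leq 1$ and $|\nabla\rho|\leq 2$. By the coarea formula,
$$\int_{s/2}^{s-1}\mathcal H^{n-1}(\{\rho=t\})\dd t\leq 2|B_s|.$$
So \eqref{Eq: growth} and Sard's theorem give a regular value $t$ for which the smooth bounded open set $W=\{\rho<t\}$ satisfies
$$\overline D\subset W\quad\mbox{and}\quad\Per(W)<\ve.$$
This is the only use of the volume growth.

Extend the outward unit normal of $W$ to a smooth compactly supported field $Y$ with $|Y|\leq 1$. Then choose a smooth function $h>0$ on $M$ such that
$$h\leq 1\mbox{ on }D,\qquad\int_Wh<\ve,\qquad h\geq|\ddiv Y|\mbox{ on }M\setminus W.$$
For instance, take $h=\delta+(1-\zeta)\max|\ddiv Y|$, where $\delta>0$ is small and $\zeta\in C_c^\infty(W,[0,1])$ equals $1$ on a large enough compact subset of $W$. Put
\begin{equation}\label{Eq: functional}
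\mathcal A(A)=\Per(A)+\int_Ah,
\end{equation}
and let $\mathcal C$ be the class of all bounded sets of finite perimeter containing $B_R$.

\begin{lemma}\label{Lem: minimizer}
The functional $\mathcal A$ has a minimizer $E$ in $\mathcal C$, and $\Per(E)<2\ve$.
\end{lemma}

\begin{proof}
For $A\in\mathcal C$ we have
$$\Per(A\cup W)\geq\int_{A\cup W}\ddiv Y\geq\Per(W)-\int_{A\setminus W}h,$$
that is, $\mathcal A(A\cup W)\geq\mathcal A(W)$. The inequality in (P1) then gives $\mathcal A(A\cap W)\leq\mathcal A(A)$. Hence a minimizing sequence can be taken inside $W$, and by (P1) a subsequence converges to a minimizer $E$. Finally, $\Per(E)\leq\mathcal A(W)<2\ve$.
\end{proof}

\begin{lemma}\label{Lem: no contact}
We have $|B_{R+1}\setminus E|=0$.
\end{lemma}

\begin{proof}
Let $v(s)=|B_s\setminus E|$ for $R\leq s\leq R+2$. Applying \eqref{Eq: isoperimetric} to $M\setminus E$ and using \eqref{Eq: epsilon}, we get
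\begin{equation}\label{Eq: small volume}
v^{1/n}<\frac1{4nC_0}.
\end{equation}
Compare $E$ with $E\cup B_s$. Since $h\leq 1$ on $D$, the second inequality of (P3), applied to $M\setminus E$, gives $\mu_E(B_s)\leq v'+v$ for almost every $s$. Together with \eqref{Eq: isoperimetric} and the first inequality of (P3), this yields
$$v^{1-1/n}\leq C_0\Per(B_s\setminus E)\leq C_0(2v'+v).$$
By \eqref{Eq: small volume} we have $C_0v\leq\frac12v^{1-1/n}$, and so $v^{1-1/n}\leq 4C_0v'$. If $v(R+1)>0$, then the nondecreasing function $v^{1/n}$ has derivative at least $1/(4nC_0)$ almost everywhere on $[R+1,R+2]$. This contradicts \eqref{Eq: small volume} at $s=R+2$.
\end{proof}

\subsection{From the bubble to a smooth region}
By the {\it support} of a bounded set $E$ of finite perimeter we mean the compact set
$$S=\{x\in M:|E\cap B_s(x)|>0\mbox{ for all }s>0\}.$$
Note that $|E\setminus S|=0$ and $\mu_E(M\setminus S)=0$. We write $d_S=\dist(\cdot,S)$.

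\begin{proposition}\label{Prop: smoothing}
Let $h$ be a smooth positive function on a complete manifold $M$, and define $\mathcal A$ by \eqref{Eq: functional}. Let $E$ be a bounded set of finite perimeter with support $S\neq\emptyset$. Suppose that
\begin{equation}\label{Eq: local minimizer}
\mathcal A(E)\leq\mathcal A(A)\quad\mbox{whenever }A\Delta E\subset B_1(x)\mbox{ for some }x\notin S.
\end{equation}
Then for every small $r>0$ there is a smooth open set $U$, with $S\subset U\subset\{d_S<r\}$, whose boundary has $H<0$ for the outward unit normal.
\end{proposition}

We prove this in the next section, and first draw the conclusions.

\begin{proof}[Proof of Proposition \ref{Prop: region}]
Take $E$ from Lemma \ref{Lem: minimizer}. Its support $S$ contains $B_{R+1}$ by Lemma \ref{Lem: no contact}. Thus $B_1(x)$ misses $B_R$ for each $x\notin S$, and \eqref{Eq: local minimizer} holds. Take the set given by Proposition \ref{Prop: smoothing}, keep its component containing $B_R$, and fill in the compact components of the complement. These operations only delete boundary components. Along each remaining one, the outward normal points into an unbounded component of the complement.
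\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: exhaustion}]
Start from $U_0=\emptyset$. Given $U_{l-1}$, obtain $U_l$ from Proposition \ref{Prop: region} with $R\geq l$ so large that $\overline{U_{l-1}}\subset B_R$.
\end{proof}

\section{Smoothing by convolution}\label{Sec: smoothing}

Let $h$, $E$ and $S$ be as in Proposition \ref{Prop: smoothing}, and put $\mu=\mu_E$ and $h_0=\min_Sh>0$. We take $r\in(0,1/2)$ such that $2r$ is less than the injectivity radius at all points of the compact set $N=\{d_S\leq 2\}$. The constants $C$, and those implicit in $O(\cdot)$, depend only on $(M,g)$, $N$ and $h$. In particular, they do not depend on $r$.

\subsection{The mollified bubble}
Let $\varphi(t)=e^{-1/t}$ for $t>0$ and $\varphi(t)=0$ for $t\leq 0$. Define
$$k(x,y)=\varphi\left(\frac{r^2-\dist(x,y)^2}{2}\right)$$
and
\begin{equation}\label{Eq: w}
w(x)=\int k(x,y)\dd\mu(y)+2\int_Ek(x,y)h(y)\dd y.
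\end{equation}
The kernel is smooth near $M\times S$. Hence $w$ is smooth, it can be differentiated under the integral signs, and $\{w>0\}=\{d_S<r\}$.

We study $w$ at a point $x$ of the shell
\begin{equation}\label{Eq: shell}
2r/3\leq d_S(x)<r.
\end{equation}
Fix such a point, and consider the following functions of $y\in B_{2r}(x)$:
$$z=\exp_x^{-1}(y),\qquad t=\frac{r^2-|z|^2}{2},\qquad a=\varphi'(t),\qquad b=\varphi''(t).$$
For $t>0$ we have $a=t^{-2}e^{-1/t}$ and $b=(1-2t)t^{-4}e^{-1/t}$. So $a$ and $b$ are positive on $B_r(x)$, and they extend smoothly by zero to the rest of $M$.

\begin{lemma}\label{Lem: weights}
We have
\begin{equation}\label{Eq: pointwise}
2a\leq r^2\,b|z|^2\quad\mbox{on }S\cap B_r(x),
\end{equation}
and
\begin{equation}\label{Eq: area by volume}
r\int a\dd\mu\leq\frac32\int_Eb|z|^2.
\end{equation}
\end{lemma}

\begin{proof}
On $S\cap B_r(x)$ we have $|z|\geq 2r/3$, and hence $t\leq r^2/3\leq 1/4$. Therefore
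$$\frac{2a}{b}=\frac{2t^2}{1-2t}\leq 4t^2\leq\frac49r^4\leq r^2|z|^2.$$

Next let $m(s)=|E\cap B_s(x)|$, and compare $E$ with $E\setminus B_s(x)$. Since $h>0$, \eqref{Eq: local minimizer} and (P3) give $\mu(B_s(x))\leq m'(s)$ for almost every $s\in(0,r)$. Multiply this by $\psi(s)=s\varphi''((r^2-s^2)/2)\geq 0$ and integrate over $(0,r)$. As $\int_{|z|}^r\psi(s)\dd s=a$ and $\psi(|z|)=b|z|$, the result is
$$\int a\dd\mu\leq\int_Eb|z|.$$
Now \eqref{Eq: area by volume} follows from $r\leq\frac32|z|$ on $S$.
\end{proof}

\subsection{The Hessian estimate}
We use the same letter for a hyperplane and for the orthogonal projection onto it. The trace of a bilinear form restricted to a hyperplane $P$ is denoted by $\tr_P$.

\begin{lemma}\label{Lem: Hessian}
For every $x$ satisfying \eqref{Eq: shell} and every hyperplane $P\subset T_xM$,
$$\tr_P\nabla^2w(x)\geq(h_0-Cr)\int_Eb|z|^2.$$
\end{lemma}

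\begin{proof}
As a function of $x$, $\frac12\dist(x,y)^2$ has gradient $-z$ and Hessian $g+O(|z|^2)$. Thus
\begin{equation}\label{Eq: kernel Hessian}
\tr_P\nabla_x^2k=b|Pz|^2-(n-1)a+O(r^2)a.
\end{equation}
We shall add a first variation which cancels the term $-(n-1)a$ and completes $b|Pz|^2$ to another square.

Identify $T_yM$ isometrically with $T_xM$ by parallel transport along the radial geodesic, and define a vector field in the variable $y$ by
$$X=a\,Lz,\qquad L=2P-(1+r^2)I.$$
Up to the term $r^2I$, the map $L$ is the reflection in $P$. The field $X$ is smooth and compactly supported in $B_1(x)$. By the Gauss lemma, $\nabla a=-bz$ exactly. In normal coordinates at $x$, the radially parallel frame satisfies $e_i=\partial_i+O(|z|^2)$ and $\nabla e_i=O(|z|)$, so that $\nabla(Lz)=L+O(r^2)$. Hence, for unit vectors $\xi$,
\begin{equation}\label{Eq: derivative of X}
\nabla_\xi X=-b\langle z,\xi\rangle Lz+aL\xi+O(r^2)a.
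\end{equation}
Note that the errors in \eqref{Eq: kernel Hessian} and \eqref{Eq: derivative of X} do not involve $b$.

By \eqref{Eq: local minimizer} and (P4),
$$\int\ddiv_TX\dd\mu+\int_E\ddiv(hX)=0.$$
Adding this identity to the trace over $P$ of the Hessian of \eqref{Eq: w}, we obtain
\begin{equation}\label{Eq: splitting}
\tr_P\nabla^2w(x)=\int Q_1\dd\mu+\int_EQ_2,
\end{equation}
where
$$Q_1=\tr_P\nabla_x^2k+\ddiv_TX,\qquad Q_2=2h\tr_P\nabla_x^2k+\ddiv(hX).$$
It suffices to estimate these integrands on $S\cap B_r(x)$.

\medskip
\noindent{\bf The area term.} Since $\tr(TP)=n-1-|P\nu|^2$, formula \eqref{Eq: derivative of X} gives
$$\ddiv_TX=b\left((1+r^2)|Tz|^2-2\langle Tz,Pz\rangle\right)+a\left(n-1-2|P\nu|^2\right)+O(r^2)a.$$
Adding \eqref{Eq: kernel Hessian}, we find
$$Q_1=b\left(|Pz-Tz|^2+r^2|Tz|^2\right)-2a|P\nu|^2+O(r^2)a.$$
Now $P(Pz-Tz)=P(z-Tz)=\langle z,\nu\rangle P\nu$. As $r\leq 1$ and $|P\nu|\leq 1$, it follows that
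$$|Pz-Tz|^2+r^2|Tz|^2\geq\langle z,\nu\rangle^2|P\nu|^2+r^2|Tz|^2\geq r^2|z|^2|P\nu|^2.$$
Therefore, by \eqref{Eq: pointwise},
\begin{equation}\label{Eq: Q1}
Q_1\geq\left(r^2b|z|^2-2a\right)|P\nu|^2-Cr^2a\geq-Cr^2a.
\end{equation}

\medskip
\noindent{\bf The volume term.} Again by \eqref{Eq: derivative of X},
$$\ddiv(hX)=hb\left((1+r^2)|z|^2-2|Pz|^2\right)+O(1)a.$$
The terms containing $|Pz|^2$ cancel in $Q_2$; this is the reason for the factor $2$ in \eqref{Eq: w}. Using \eqref{Eq: pointwise} once more, we get
\begin{equation}\label{Eq: Q2}
Q_2=(1+r^2)hb|z|^2+O(1)a\geq(h_0-Cr^2)\,b|z|^2.
\end{equation}

\medskip
Insert \eqref{Eq: Q1} and \eqref{Eq: Q2} into \eqref{Eq: splitting}. This gives
$$\tr_P\nabla^2w(x)\geq(h_0-Cr^2)\int_Eb|z|^2-Cr^2\int a\dd\mu,$$
and the lemma follows from \eqref{Eq: area by volume}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: smoothing}]
Let $r$ be so small that $h_0-Cr>0$ in Lemma \ref{Lem: Hessian}. The integral in that lemma is positive, because $d_S(x)<r$ implies $|E\cap B_r(x)|>0$. So $\nabla^2w$ has positive trace on every hyperplane at every point of the shell \eqref{Eq: shell}.

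The function $w$ has a positive minimum on the compact set $\{d_S\leq 2r/3\}$. By Sard's theorem, we can choose a regular value $\tau>0$ of $w$ below this minimum. Then $U=\{w>\tau\}$ is a smooth open set with $S\subset U\subset\{d_S<r\}$, and $\partial U=\{w=\tau\}$ lies in the shell. Its outward unit normal is $-\nabla w/|\nabla w|$, so at each $x\in\partial U$ we have
\[
H=-\frac{\tr_{T_x\partial U}\nabla^2w}{|\nabla w|}<0.\qedhere
\]
\end{proof}

\section{Escaping geodesic line}\label{Sec: line}

The argument in this section is that of \cite[Section 4]{BZ}, with rays in place of lines. Fix a compact exhaustion $\{K_l\}$ of $M$. An end is then a decreasing sequence $\{V_l\}$, with $V_l$ an unbounded component of $M\setminus K_l$.

\begin{proof}[Proof of Theorem \ref{Thm: line}]
Let the given compact set lie in $B_R(p)$. For each end $\{V_l\}$, join $p$ by minimizing segments to a divergent sequence of points $q_l\in V_l$. A subsequence converges to a unit-speed ray from $p$. If $K_i\subset B_s(p)$ and $l\geq i$, then the $l$-th segment stays in $V_i$ after time $s$. The same is therefore true of the ray.

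There are infinitely many ends, and $\overline{B_{R+1}(p)}$ is compact. So two of these rays, $\alpha$ and $\beta$, belong to different ends and satisfy
$$\dist(\alpha(R+1),\beta(R+1))\leq 2.$$
For $s>R+1$, a minimizing segment $\sigma_s$ from $\alpha(s)$ to $\beta(s)$ then has length at most $2(s-R)$. For any point $q$ on $\sigma_s$, the triangle inequality gives
$$2s=\dist(p,\alpha(s))+\dist(p,\beta(s))\leq 2\dist(p,q)+2(s-R).$$
Thus $\sigma_s$ avoids $B_R(p)$.

Since the two ends differ, there is an $i$ such that $\alpha(s)$ and $\beta(s)$ lie in different components of $M\setminus K_i$ for all large $s$. We may therefore parametrize $\sigma_s$ by arclength with $\sigma_s(0)\in K_i$. Both endpoints diverge as $s\to+\infty$, so a subsequence converges to a geodesic line, which lies in the closed set $M\setminus B_R(p)$.
\end{proof}

\end{document}
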